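\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\op}{OP}
\DeclareMathOperator{\Circ}{Circ}
\newcommand{\Z}{\mathbb{Z}}

\title{A complete solution to the directed Oberwolfach problem with at most one cycle of odd length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The directed Oberwolfach problem asks whether the complete symmetric digraph of order $n$ decomposes into copies of a prescribed directed $2$-factor $F$. Burgess, Danziger and Lacaze-Masmonteil recently settled the case in which all cycles of $F$ have even length and $n\equiv 2\pmod 4$. We solve the problem for every order $n$ and every $F$ with at most one cycle of odd length: a decomposition exists unless $F$ is a single cycle of length $4$ or $6$. In particular, this completes the solution for bipartite directed $2$-factors.
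\end{abstract}

\section{Introduction}

In 1967, Ringel asked whether an odd number of diners can be seated at round tables of prescribed sizes, over a series of meals, so that any two of them are neighbours at exactly one meal. This question is known as the Oberwolfach problem. Write $F=[m_1,\ldots,m_r]$ for a disjoint union of cycles of lengths $m_1,\ldots,m_r$, with exponents recording repeated lengths, and let $n=m_1+\cdots+m_r$. The problem $\op(F)$ is then to decompose $K_n$ into copies of $F$, a $1$-factor being removed first when $n$ is even.

The answer is known when all cycles of $F$ are even \cite{BD,Hag}, when $F$ has two cycles \cite{Tra}, and when $n\le100$ \cite{Deza,Mes,Sal}, among other cases. Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO} proved that $\op(F)$ has a solution for all sufficiently large $n$, and Keevash and Staden \cite{KeeSta} obtained a generalization that also applies to digraphs. These two results are asymptotic and give no explicit bound on $n$.

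Our subject is the \emph{directed Oberwolfach problem} $\op^*(F)$ of Burgess and \v{S}ajna \cite{BS}. Here the cycles of $F$ are directed and may have length $2$, and the task is to decompose the complete symmetric digraph $K_n^*$ into copies of $F$. We call $F$ \emph{solvable} if this can be done. The \emph{uniform} case, in which all cycles have the same length, was settled in a long series of papers.

\begin{theorem}[see \cite{BS,Lac,Til} and {\cite[Theorem 1.1]{BDL}}]\label{uniform}
For $m\ge2$ and $\alpha\ge1$, the factor $[m^\alpha]$ is solvable unless it is $[4]$, $[6]$ or $[3^2]$. These three factors are not solvable.
\end{theorem}

Kadri and \v{S}ajna introduced a recursive method that adds a long cycle, or many $2$-cycles, to a solvable factor.

\begin{theorem}[\cite{KS}]\label{KSext}
Let $F_1$ be a solvable directed $2$-factor of order $s$ with exactly $a$ odd cycles, and let $t>s$ satisfy $a\le 2\lfloor t/2\rfloor-s$. Then $F_1\cup[t]$ is solvable. If $t$ is even, then $F_1\cup[2^{t/2}]$ is also solvable.
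\end{theorem}

They also proved that the union of two solvable bipartite factors of equal order is solvable, and they dealt with most factors having two cycles. Horsley and Lacaze-Masmonteil supplied the remaining ones.

\begin{theorem}[\cite{HL,KS}]\label{two}
Every directed $2$-factor with exactly two cycles, other than $[3^2]$, is solvable.
\end{theorem}

Two results on small orders will be used. The first is due to Kadri and \v{S}ajna and to Quirion; see \cite[Theorem 1.4]{BDL}. The second comes from the solutions to $\op(F)$ in \cite{Deza,Mes,Sal}, by taking both orientations of each factor.

\begin{theorem}\label{small}
Let $F$ be a directed $2$-factor of order $n$.
\begin{enumerate}
\item If $n\le17$ and $F\notin\{[4],[6],[3^2]\}$, then $F$ is solvable.
\item If $n$ is odd, $19\le n\le 99$, and $F$ has no $2$-cycle, then $F$ is solvable.
\end{enumerate}
\end{theorem}

The result closest to ours is the following theorem of Burgess, Danziger and Lacaze-Masmonteil, who left the orders $n\equiv0\pmod4$ open.

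\begin{theorem}[\cite{BDL}]\label{BDLmain}
Every bipartite directed $2$-factor of order $n\equiv2\pmod4$, other than $[6]$, is solvable.
\end{theorem}

We remove the restriction on the order, and we also allow an odd cycle.

\begin{theorem}\label{main}
Let $F$ be a directed $2$-factor with at most one cycle of odd length. Then $\op^*(F)$ has a solution if and only if $F\notin\{[4],[6]\}$.
\end{theorem}

For even $n$, this is the complete solution of the bipartite case. For odd $n$, it covers every factor with the least possible number of odd cycles. The proof does not use Theorem~\ref{BDLmain}, and it needs no tables of factors beyond those behind the other results quoted above.

Section~\ref{S:prelim} collects notation and standard tools. In Section~\ref{S:setup}, we divide $F$ into two parts and reduce the problem to the construction of certain Latin rectangles. These are built in Section~\ref{S:arrays} under the assumption that the larger part is bipartite. In Section~\ref{S:main}, we choose the two parts suitably and prove Theorem~\ref{main} by induction.

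\section{Notation and preliminaries}\label{S:prelim}

Digraphs have no loops or parallel arcs, and $uv$ denotes the arc from $u$ to $v$. We use $\cup$ for vertex-disjoint union and $\oplus$ for arc-disjoint union. A \emph{directed $2$-factor} on a set $B$ is a digraph on $B$ in which all in-degrees and out-degrees equal $1$. An \emph{$F$-factorization} of a digraph is a decomposition into spanning copies of $F$. The length of a cycle $C$ is written $|C|$. For disjoint sets $A$ and $B$, we write $K_B^*$ for the complete symmetric digraph on $B$, and $K_{A,B}^*$ for the digraph of all arcs with one end in each set.

The directed path with $e$ arcs is denoted by $P_e$, and the path through $v_0,\ldots,v_e$ by $\langle v_0,\ldots,v_e\rangle$. A \emph{linear forest} is a possibly empty disjoint union of directed paths of positive length. In an expression such as $2P_e\cup P_1$, any term $P_0$ is to be omitted.

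For $S=-S\subseteq\Z_h\setminus\{0\}$, the graph $\Circ(h,S)$ has vertex set $\Z_h$, with $i$ adjacent to $j$ when $i-j\in S$. We call $\Circ(h,\{\pm1\})$ the \emph{standard cycle}. Part 1 of the next theorem is due to Bermond, Favaron and Mah\'eo, and Part 2 to Westlund; both are stated in this form in \cite[Section 2]{KS}.

\begin{theorem}[\cite{BFM,Wes}]\label{circ}
A circulant graph decomposes into Hamilton cycles in each of the following cases:
\begin{enumerate}
\item it is $\Circ(h,\{\pm a,\pm b\})$, and is connected and $4$-regular;
\item it is $\Circ(h,\{\pm a,\pm b,\pm c\})$ and is $6$-regular, $h$ is even, and $\gcd(h,a,b)\gcd(h,c)=2$.
\end{enumerate}
\end{theorem}

The following consequence is contained in the proof of \cite[Lemma 6.1]{KS}, apart from its exceptional case.

\begin{lemma}\label{ham}
If $1\le q<h/2$, then $\Circ(h,\{\pm1,\ldots,\pm q\})$ decomposes into $q$ Hamilton cycles. Unless $q=2$ and $h$ is even, one of them can be taken to be the standard cycle.
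\end{lemma}

\begin{proof}
Any two consecutive differences in $\{1,\ldots,q\}$ give a connected $4$-regular circulant, to which Theorem~\ref{circ}(1) applies. If $q$ is odd, group the differences as $\{1\},\{2,3\},\{4,5\},\ldots$. If $q$ is even and $h$ is odd, use $\{1\},\{2\},\{3,4\},\ldots$. If $q$ and $h$ are both even, use $\{1,2\}$ when $q=2$, and otherwise use $\{1\},\{2,3,4\},\{5,6\},\ldots$. The triple is covered by Theorem~\ref{circ}(2) with $(a,b,c)=(3,4,2)$.
\end{proof}

We also use two consequences of the marriage theorem. A bipartite graph with two parts of size $t$ and minimum degree at least $t/2$ has a perfect matching, and every $w\times t$ Latin rectangle extends to a Latin square of order $t$ \cite{Hall}.

\section{Setup and approach}\label{S:setup}

Our starting point is the recursion of Kadri and \v{S}ajna \cite[Proposition 5.1]{KS}. They partition the vertices into sets $A$ and $B$, and cover the arcs between these sets by factors in which $A$ is held fixed while $B$ is rotated. We replace the rotation by an arbitrary Latin square. This allows the same factors to absorb arcs inside $B$ that have no cyclic symmetry.

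\begin{definition}
A \emph{split} of $F$ is a pair $(F_1,F_2)$ obtained by partitioning the cycles of $F$ into two nonempty classes, where the orders $s$ of $F_1$ and $t$ of $F_2$ satisfy $s\le t$. Its \emph{gap} is $d=t-s$.
\end{definition}

\begin{definition}
Let $R$ be a digraph on a set $B$ of size $t$, and let $L$ be a linear forest. An \emph{$L$-array} of $R$ is a list of $t$ injections $f_1,\ldots,f_t\colon V(L)\to B$, called \emph{rows}, such that:
\begin{enumerate}
\item for each $v\in V(L)$, the vertices $f_1(v),\ldots,f_t(v)$ are distinct;
\item $R=f_1(L)\oplus\cdots\oplus f_t(L)$.
\end{enumerate}
\end{definition}

Listing the arcs of a directed $2$-factor $G$ on $B$, in any order, gives a $P_1$-array of $G$. Suppose that $G'$ is a second directed $2$-factor on $B$ and that no arc of $G'$ is an arc of $G$ or the reverse of one. Extending each listed arc by the arc of $G'$ that leaves its head then gives a $P_2$-array of $G\oplus G'$.

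\begin{definition}
The \emph{cost} of a path of length $e\ge1$ is $e+2$. A linear forest $L$ \emph{fits} in $F$ if its paths can be assigned to the cycles of $F$ so that, for every cycle $C$, the total cost of the paths assigned to $C$ is at most $|C|$ and has the same parity as $|C|$.
\end{definition}

For instance, an even cycle may receive nothing, an odd cycle may receive $P_1$ alone, and an even cycle of length at least $6$ may receive $2P_1$.

\begin{lemma}\label{reduction}
Let $(F_1,F_2)$ be a split of $F$ with orders $s$ and $t$, where $F_1$ is solvable, and let $|B|=t$. Suppose that $K_B^*=Q\oplus R$, where $Q$ has an $F_2$-factorization with $s-1$ factors and $R$ has an $L$-array. If $L$ fits in $F$, then $F$ is solvable.
\end{lemma}

\begin{proof}
Let $A$ be a set of size $s$ disjoint from $B$. Pairing the $s-1$ factors of an $F_1$-factorization of $K_A^*$ with the factors of $Q$ gives an $F$-factorization of $K_A^*\cup Q$. It remains to factorize $K_{A,B}^*\oplus R$.

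The digraph $R$ has $t(t-s)$ arcs, so $L$ has $t-s$ arcs. As $L$ fits in $F$, we can partition each cycle of $F$ into segments of consecutive vertices, using one segment of $e+2$ vertices for each path $P_e$ assigned to it, and segments of two vertices for the rest. Let $S$ be the set of first vertices of the segments. Then $S$ is independent, and $F-S$ consists of a copy of $L$ and some isolated vertices. Counting the vertices of $F$ gives $s+t=(t-s)+2|S|$. Hence $|S|=s$, and $F-S$ has $t$ vertices.

Let $f_1,\ldots,f_t$ be the rows of the array. The values $f_i(v)$ form a $|V(L)|\times t$ Latin rectangle. By completing it to a Latin square, we extend each $f_i$ to a bijection $V(F)\setminus S\to B$ in such a way that $i\mapsto f_i(v)$ is a bijection onto $B$ for every $v\notin S$. Now extend all the $f_i$ to $V(F)$ by one and the same bijection $S\to A$.

The copies $f_1(F),\ldots,f_t(F)$ have no arcs inside $A$, and their arcs inside $B$ decompose $R$. Let $a\in A$ be the image of $u\in S$, and let $u^-$ and $u^+$ be the predecessor and successor of $u$ in $F$. The arcs of $f_i(F)$ at $a$ come from $f_i(u^-)$ and go to $f_i(u^+)$. Each of these two vertices runs through $B$ exactly once as $i$ varies. Thus every arc of $K^*_{A,B}$ is used exactly once.
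\end{proof}

Small arrays can always be combined, whatever their structure.

\begin{lemma}\label{merge}
Let $R_1$ and $R_2$ be arc-disjoint digraphs on a set of size $t$, having an $L_1$-array and an $L_2$-array, respectively. If $|V(L_1)|\cdot|V(L_2)|\le t/2$, then $R_1\oplus R_2$ has an $(L_1\cup L_2)$-array.
\end{lemma}

\begin{proof}
Put $w_j=|V(L_j)|$. Each vertex lies in the images of exactly $w_j$ rows of the $j$th array. So the image of any row of one array meets the images of at most $w_1w_2\le t/2$ rows of the other. Join two rows from different arrays when their images are disjoint. The resulting bipartite graph has minimum degree at least $t/2$, and hence a perfect matching. The unions of matched rows form the required array.
\end{proof}

\begin{corollary}\label{smallgap}
Let $(F_1,F_2)$ be a split of $F$ with orders $s$ and $t$ and gap $d$, where both $F_1$ and $F_2$ are solvable. If $8(d-1)\le t$ and $dP_1$ fits in $F$, then $F$ is solvable.
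\end{corollary}

\begin{proof}
Take an $F_2$-factorization of $K_t^*$. Let $R$ be the union of $d$ of its factors and $Q$ the union of the other $s-1$. Each factor has a $P_1$-array. Since $2(d-1)\cdot2\le t/2$, we can combine these one at a time by Lemma~\ref{merge} to obtain a $dP_1$-array of $R$. Now apply Lemma~\ref{reduction}.
\end{proof}

For larger gaps we need control over $R$, and we obtain it from H\"aggkvist's lemma. Let $t=2h$ with $h\ge3$. Partition $\Z_t$ into the pairs $V_i=\{i,i+h\}$, indexed by $i\in\Z_h$. For a graph $X$ on $\Z_h$, let $\widehat X$ be the digraph on $\Z_t$ containing all arcs between $V_i$ and $V_j$ whenever $i$ and $j$ are adjacent in $X$. If $Z$ is a Hamilton cycle on $\Z_h$, then a directed $2$-factor of $\widehat Z$ is \emph{balanced} if it has exactly one arc in each direction between $V_i$ and $V_j$, for each edge $\{i,j\}$ of $Z$.

The existence of the factorization in the next lemma is due to H\"aggkvist \cite{Hag} when there are no $2$-cycles, and is \cite[Theorem 3.4]{BDL} in general. We include a proof because we need the factors to be balanced.

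\begin{lemma}\label{hagg}
Let $Z$ be a Hamilton cycle on $\Z_h$ and let $F$ be a bipartite directed $2$-factor of order $2h$. Then $\widehat Z$ decomposes into four balanced copies of $F$.
\end{lemma}

\begin{proof}
After relabelling, we may assume that $Z$ is the standard cycle. Write $V_i=\{x_i,y_i\}$ and $F=[2k_1,\ldots,2k_r]$. For each $j$, put $a=k_1+\cdots+k_{j-1}$ and $k=k_j$, and take the directed cycle
\[
(y_a,\;x_{a+1},\ldots,x_{a+k},\;y_{a+k-1},\ldots,y_{a+1}),
\]
which is $(y_a,x_{a+1})$ if $k=1$. These cycles form a balanced copy $G$ of $F$.

Properly colour the vertices of $Z$ with the three nonzero linear maps $\Z_2^2\to\Z_2$, and let $\chi_i$ be the colour of $i$. Let $g\in\Z_2^2$ act by exchanging $x_i$ and $y_i$ exactly when $\chi_i(g)=1$. Since $\chi_i\ne\chi_{i+1}$, the map $g\mapsto(\chi_i(g),\chi_{i+1}(g))$ is a bijection. The group therefore acts regularly on the four arcs from $V_i$ to $V_{i+1}$, and also on the four arcs in the other direction. Hence the four images of $G$ decompose $\widehat Z$.
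\end{proof}

\section{Arrays from circulant digraphs}\label{S:arrays}

Consider a split $(F_1,F_2)$ with orders $s$ and $t=2h$ and gap $d$, in which $F_2$ is bipartite. Lemma~\ref{hagg} supplies copies of $F_2$ four at a time, while Lemma~\ref{reduction} requires exactly $s-1$ of them. We will produce up to three copies too many and place the surplus in $R$. Define integers $q$, $c$ and $e$ by
\begin{equation}\label{param}
s-1=4q-c,\qquad 0\le c\le3,\qquad e=h-2q-1.
\end{equation}
Then $q\ge1$ and
\begin{equation}\label{gap}
d=2e+1+c.
\end{equation}

\begin{lemma}\label{arrays}
With this notation, suppose that $F_1$ is solvable and $e\ge0$. Then $F$ is solvable if, for some line of the following table, the conditions hold and $L$ fits in $F$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
 & Conditions & $L$\\ \hline
{\rm(a)} & $c=0$ & $2P_e\cup P_1$\\
{\rm(b)} & $c=0$, $q\ge2$, $e$ odd & $P_e\cup2P_{(e-1)/2}\cup2P_1$\\
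{\rm(c)} & $c=1$; either $q\ge3$, or $q=2$ and $h$ is odd or $6$ & $2P_e\cup P_2$\\
{\rm(d)} & $c=2$, $q\ge3$ & $2P_e\cup3P_1$ \ or \ $2P_e\cup P_2\cup P_1$\\
{\rm(e)} & $c=3$, $q\ge3$ & $2P_e\cup P_2\cup2P_1$\\
{\rm(f)} & $c\in\{0,2\}$, $e=1$, $t\ge24$ & $(1+\frac c2)P_2\cup P_1$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Let $B=\Z_t$ and $X=\Circ(h,\{\pm1,\ldots,\pm q\})$. As $e\ge0$, we have $q<h/2$. By Lemmas~\ref{ham} and~\ref{hagg}, the digraph $\widehat X$ decomposes into $4q$ copies of $F_2$. If $c>0$, set aside $c$ of these, $G_1,\ldots,G_c$, all arising from the same Hamilton cycle $Z$ and all balanced. We take $Z$ to be the standard cycle. Lemma~\ref{ham} permits this except in line (c) with $(q,h)=(2,6)$, which we treat last.

Let $Q$ be the union of the other $4q-c=s-1$ copies. Write $T_j$ for the directed $2$-factor with arcs from $v$ to $v+j$, for $v\in\Z_t$, and put $I=T_h$. The complement of $Q$ in $K_B^*$ is
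\[
R=T\oplus I\oplus G_1\oplus\cdots\oplus G_c,\qquad\text{where } T=\bigoplus_{j\in J}T_j
\]
and $J=\{q+1,\ldots,h-q-1\}\cup\{h+q+1,\ldots,t-q-1\}$. By Lemma~\ref{reduction}, it suffices to find an $L$-array of $R$.

We index the rows of all arrays by $g\in\Z_t$. An array \emph{lies in} a set $\Omega\subseteq\Z_h$ if the image of row $g$ is contained in $\bigcup_{i\in\Omega}V_{i+g}$ for every $g$. Arrays of arc-disjoint digraphs that lie in disjoint sets can be combined row by row. We use three ingredients.

\medskip\noindent\emph{The digraph $T$.} Consider the usual zigzag sequence $0,1,-1,2,-2,\ldots$, also used for this purpose in \cite{KS}. For $0\le j<t$, its terms are $z_j=(j+1)/2$ for odd $j$ and $z_j=-j/2$ for even $j$. They have the following properties.
\begin{itemize}
\item For each $k<t$, the terms $z_0,\ldots,z_k$ are $k+1$ consecutive integers in some order.
\item We have $z_{t-1-j}\equiv z_j+h\pmod t$.
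\item The difference $z_j-z_{j-1}$ is $j$ for odd $j$, and is $-j$ for even $j$.
\end{itemize}
Thus
\[
W=\langle z_q,\ldots,z_{h-q-1}\rangle\quad\text{and}\quad W'=\langle z_{h+q},\ldots,z_{t-q-1}\rangle
\]
are disjoint paths of length $e$, and $V(W')=V(W)+h$. Their arcs are the arcs $z_{j-1}z_j$ with $j\in J$. Negation modulo $t$ preserves both $J$ and parity, so these arcs have each difference in $J$ exactly once. The translates $(W\cup W')+g$ therefore form a $2P_e$-array of $T$. This array lies in the complement of $\Omega_1\cup\Omega_2$, where
\[
\Omega_1=\{z_0,\ldots,z_{q-1}\},\qquad \Omega_2=\{z_{h-q},\ldots,z_{h-1}\}\pmod h.
\]
These two sets are disjoint, and each consists of $q$ consecutive residues. For $\Omega_2$, this holds because it is the complement of the interval $\{z_0,\ldots,z_{h-q-1}\}$.

\medskip\noindent\emph{The digraph $I$.} For any $a$, the arcs $\langle a+g,a+g+h\rangle$ form a $P_1$-array of $I$ lying in $\{a\}$.

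\medskip\noindent\emph{A balanced factor $G$ over the standard cycle.} Fix $a$. For $0\le g<h$, let rows $g$ and $g+h$ be the two arcs of $G$ between $V_{a+g}$ and $V_{a+g+1}$. This is a $P_1$-array of $G$ lying in $\{a,a+1\}$. Extending each arc by the arc of $I$ that leaves its head gives a $P_2$-array of $G\oplus I$, which lies in the same set.

\medskip
In lines (a) to (e), we start from the array of $T$ and place the rest of $R$ in $\Omega_1\cup\Omega_2$.

\medskip\noindent(a) Place $I$ in one residue of $\Omega_1$.

\medskip\noindent(b) Here $h$ is even. Delete the middle arc of $W'$, which is $z_{j-1}z_j$ with $j=3h/2$. This leaves two paths of length $(e-1)/2$. The deleted arc has difference $\delta\equiv\pm h/2\pmod t$, and the arcs $\langle g,g+\delta\rangle$ form a $P_1$-array of $T_\delta$ lying in $\{0,h/2\}$. Place $I$ in $\{1\}$. These three residues are available, since $0=z_0$ and $1=z_1$ belong to $\Omega_1$, and $h/2=z_{h-1}$ belongs to $\Omega_2$.

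\medskip\noindent(c) If $(q,h)\ne(2,6)$, place the $P_2$-array of $G_1\oplus I$ in two consecutive residues of $\Omega_1$.

\medskip\noindent(d) Place $G_1$ in two consecutive residues of $\Omega_1$, and $G_2$ in two consecutive residues of $\Omega_2$. Then either place $I$ in a third residue of $\Omega_1$, or use it to extend the arcs of $G_1$.

\medskip\noindent(e) The digraph $G_1\oplus G_2\oplus G_3$ contains three of the four arcs from $V_i$ to $V_{i+1}$, and two of these three are disjoint. Taking these two arcs for each $i$ gives a directed $2$-factor $G^+$ whose arcs all go from some $V_i$ to $V_{i+1}$. In the same way we obtain a directed $2$-factor $G^-$ whose arcs go from $V_{i+1}$ to $V_i$. The remaining arcs form a balanced directed $2$-factor $G^0$.

Choose $a$ with $\{a-1,a,a+1\}\subseteq\Omega_1$. Let row $g$ consist of the arc of $G^+$ with head $a+g$ and the arc of $G^-$ with head $a+g+h$. The tails lie in $V_{a+g-1}$ and $V_{a+g+1}$, so the two arcs are disjoint. This is a $2P_1$-array of $G^+\oplus G^-$ lying in $\Omega_1$. Place the $P_2$-array of $G^0\oplus I$ in two consecutive residues of $\Omega_2$.

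\medskip\noindent(f) Here $h=2q+2$ and $T=T_{h/2}\oplus T_{-h/2}$. If $c=0$, then $T_{h/2}\oplus I$ has a $P_2$-array. If $c=2$, then so do both $T_{h/2}\oplus G_1$ and $I\oplus G_2$. Indeed, in each of these pairs the two factors have different differences modulo $h$, even up to sign. In either case $T_{-h/2}$ has a $P_1$-array. We combine these arrays by Lemma~\ref{merge}, noting that $3\cdot3$ and $6\cdot2$ are at most $t/2$.

\medskip
Finally, consider line (c) with $(q,h)=(2,6)$. Here $X$ decomposes into the Hamilton cycles $Z=(0,1,5,3,2,4)$ and $(0,2,1,3,4,5)$. Take $G_1$ to be balanced over this $Z$, and put $\Omega=\Omega_1\cup\Omega_2=\{0,1,3,4\}$. List the edges of $Z$ as
\[
(\varepsilon_0,\ldots,\varepsilon_5)=(\{0,1\},\{1,5\},\{3,5\},\{0,4\},\{2,4\},\{2,3\}).
\]
Then $\varepsilon_g\subseteq\Omega+g$ for $0\le g\le5$. Let rows $g$ and $g+6$ be the two arcs of $G_1$ between the pairs indexed by $\varepsilon_g$, each extended by an arc of $I$. This is a $P_2$-array of $G_1\oplus I$ lying in $\Omega$, and we combine it with the array of $T$.
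\end{proof}

\begin{example}
Let $F=[8,10^2]$, with $F_1=[10]$ and $F_2=[8,10]$. Then $h=9$, $q=3$, $c=3$ and $e=2$. In $\Z_{18}$, the paths $W=\langle2,16,3\rangle$ and $W'=\langle12,7,11\rangle$ have differences $14,5,13,4$. They leave $\Omega_1=\{8,0,1\}$ and $\Omega_2=\{4,5,6\}$ free. Line (e) gives $L=3P_2\cup2P_1$. This forest fits in $F$: assign one $P_2$ to each cycle, and both copies of $P_1$ to the same $10$-cycle. The resulting solution has nine factors inside $K_A^*\cup K_B^*$ and eighteen factors obtained from a Latin square.
\end{example}

\section{Factorizations of $K_n^*$}\label{S:main}

We now show that a suitable split can always be found. The following definition records the assumptions that will be available in the inductive step.

\begin{definition}
A directed $2$-factor $F$ of order $n\ge18$ with at most one odd cycle is \emph{reduced} if:
\begin{enumerate}
\item $F$ is not uniform and has no cycle of length greater than $n/2$;
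\item every union of some but not all of the cycles of $F$, other than $[4]$ and $[6]$, is solvable.
\end{enumerate}
\end{definition}

If a split $(F_1,F_2)$ of a reduced factor has positive gap, then $F_2$ has order greater than $n/2$, and so it has at least two cycles.

\begin{lemma}\label{even}
Every reduced factor of even order is solvable.
\end{lemma}

\begin{proof}
Such a factor $F$ is bipartite. Choose a split $(F_1,F_2)$, with orders $s$ and $t$, whose gap $d$ is as small as possible. The numbers $s$, $t$ and $d$ are all even.

\medskip\noindent CASE 1: $d\le2$. Then $s\ge8$, so both parts are solvable. If $d=0$, or if $F$ has a cycle of length at least $6$, then $dP_1$ fits in $F$ and Corollary~\ref{smallgap} applies. We may thus assume that $d=2$ and $F=[2^a,4^b]$ with $a,b\ge1$. In particular, $n\equiv2\pmod4$.

If $b\le2$, then $F$ is obtained from $[2,4]$ or $[4^2]$ by adding $2$-cycles of total length at least $10$, and Theorem~\ref{KSext} applies. If $b\ge3$, let $s'$ be whichever of $n/2-1$ and $n/2-3$ is divisible by $4$; then $s'\ge8$. Take a new split whose smaller part has order $s'$, using as many $4$-cycles as possible and then $2$-cycles. Its gap is $2$ or $6$, so in \eqref{param} we have $c=1$, $q\ge2$ and $e\in\{0,2\}$, and $h$ is odd. The forest $2P_e\cup P_2$ consists of at most three copies of $P_2$, which we assign to different $4$-cycles. Now apply Lemma~\ref{arrays}(c).

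\medskip\noindent CASE 2: $d\ge4$. The minimality of $d$ has three consequences.

First, every cycle $C$ of $F_2$ has length at least $d$, since moving it to $F_1$ gives a split with gap $\bigl|d-2|C|\bigr|$. As $F_2$ has at least two cycles, it also follows that $|C|\le t-d=s$.

Second, $F_1$ has a cycle of length at least $4$. Otherwise we could exchange a cycle $C$ of $F_2$ with $2$-cycles of $F_1$ of total length $|C|-2$, obtaining the gap $d-4$.

Third, $F$ has a cycle of length at least $d+2$. Otherwise all cycles of $F_2$ have length $d$. Since $F$ is not uniform, $F_1$ then has a cycle of some length $m<d$. Exchanging it with a cycle of $F_2$ gives the gap $|2m-d|<d$.

Hence $F$ has distinct cycles $C_1$, $C_2$ and $C_3$ with
\[
|C_1|\ge d+2,\qquad |C_2|\ge d,\qquad |C_3|\ge4.
\]
Moreover, $s\ge d+2$. This is clear if $C_1$ is in $F_1$, and otherwise it follows from $t\ge2d+2$. Therefore $18\le2s+d\le3s-2$, so $s\ge8$ and $F_1$ is solvable. In \eqref{param} we have $c\in\{1,3\}$, and \eqref{gap} shows that $e\ge0$.

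Suppose that $c=1$, so that $s=4q$ and $d=2e+2$. If $q=2$, then $d\in\{4,6\}$ and $h\in\{6,7\}$. Thus the conditions of Lemma~\ref{arrays}(c) hold for all $q\ge2$. Assign $2P_e$, of cost $d+2$, to $C_1$, and assign $P_2$ to $C_3$.

Suppose that $c=3$, so that $s=4q-2$, $q\ge3$ and $d=2e+4$. We use Lemma~\ref{arrays}(e), assigning $P_2$ to $C_3$. If $e$ is odd, assign $P_e\cup P_1$, of cost $e+5\le d$, to each of $C_1$ and $C_2$. If $e$ is even, assign $P_e$ to $C_2$ and $P_e\cup2P_1$ to $C_1$. The latter has cost $6$ when $e=0$ and cost $e+8$ when $e\ge2$, which in both cases is at most $d+2$.
\end{proof}

\begin{lemma}\label{odd}
Every reduced factor of odd order is solvable.
\end{lemma}

\begin{proof}
Let $O$ be the odd cycle of $F$. If some split has gap $1$, then both its parts have order at least $9$, and Corollary~\ref{smallgap} applies with $P_1$ assigned to $O$. We may therefore assume that every split has gap at least $3$.

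Since $|O|<n/2$, there are splits $(F_1,F_2)$ with $O$ in $F_1$. Choose one of these, with orders $s$ and $t$, whose gap $d$ is as small as possible. Then $F_1$ is solvable, and $F_2$ is bipartite with at least two cycles. In \eqref{param} we have $c\in\{0,2\}$, and $e\ge0$ because $d\ge3$.

Let $C$ be a shortest cycle of $F_2$, and put $\ell=|C|$ and $\sigma=2\ell-d$. By the choice of $d$, moving $C$ to $F_1$ must make $F_1$ the larger part. So $\sigma>0$, and $F$ has a split with gap $\sigma$. Thus $\sigma$ is odd and at least $3$, and the even number $\ell=(d+\sigma)/2$ is at least $4$. Also,
\begin{equation}\label{slack}
s=t-d\ge2\ell-d=\sigma.
\end{equation}

\medskip\noindent CASE 1: $\sigma\ge7$ and $s\ge9$. Then $q\ge2$ if $c=0$, and $q\ge3$ if $c=2$. Let $C_1$ and $C_2$ be two cycles of $F_2$. By \eqref{gap}, their lengths are even and at least $(d+7)/2=e+4+c/2$. Assign one $P_1$ to $O$, and assign the remaining paths as follows.
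\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cccccc}
$c$ & $e$ & Lower bound on $|C_i|$ & Paths in $C_1$ & Paths in $C_2$ & Line of Lemma~\ref{arrays}\\ \hline
$0$ & even & $e+4$ & $P_e$ & $P_e$ & (a)\\
$0$ & odd & $e+5$ & $P_e\cup P_1$ & $2P_{(e-1)/2}$ & (b)\\
$2$ & even & $e+6$ & $P_e\cup P_2$ & $P_e$ & (d)\\
$2$ & odd & $e+5$ & $P_e\cup P_1$ & $P_e\cup P_1$ & (d)
\end{tabular}
\end{center}
In each row, the costs in $C_1$ and $C_2$ are even and do not exceed the stated bound. Hence $F$ is solvable.

\medskip
If Case 1 does not apply, then $\sigma\le5$ or $s\le7$. By \eqref{slack}, we have $\sigma\in\{3,5,7\}$ from now on.

\medskip\noindent CASE 2: $F$ has a $2$-cycle. This cycle is in $F_1$, since $\ell\ge4$. Exchanging it with $C$ gives a split with gap $|4-\sigma|$, so $\sigma\notin\{3,5\}$. Therefore $\sigma=7$ and $s=7$. Equality holds in \eqref{slack}, and so $F_2=[\ell,\ell]$.

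Move the $2$-cycle to $F_2$. The new split has a solvable part of order $5$ and the bipartite part $[2,\ell,\ell]$. Its parameters are $q=1$, $c=0$, $h=\ell+1$ and $e=\ell-2$. Assign $P_{\ell-2}$ to each cycle of the original $F_2$ and $P_1$ to $O$, and apply Lemma~\ref{arrays}(a).

\medskip\noindent CASE 3: $F$ has no $2$-cycle. By Theorem~\ref{small}(2), we may assume that $n\ge101$. The larger part of every split then has order at least $52$. If a split has gap $k\le7$, then both its parts are solvable and $8(k-1)\le52$. By Corollary~\ref{smallgap}, it is enough to show that $kP_1$ fits in $F$ for such a split.

\medskip\noindent\underline{Sub-case 3.1:} $\ell\ge6$. An even cycle of length $m\ge6$ can receive $\lfloor m/6\rfloor\ge m/10$ copies of $2P_1$. Since $t\ge52$, the cycles of $F_2$ can together receive three such copies. With one further $P_1$ assigned to $O$, it follows that $\sigma P_1$ fits in $F$. We use the split with gap $\sigma$.

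\medskip\noindent\underline{Sub-case 3.2:} $\ell=4$. Then $\{d,\sigma\}=\{3,5\}$. If $F$ has an even cycle of length at least $6$, then $3P_1$ fits in $F$, and we use the split with gap $3$. Otherwise $F_2=[4^{t/4}]$, so $h$ is even and $e$ is odd. As $d\le5$, equation \eqref{gap} forces $e=1$. In this case we apply Lemma~\ref{arrays}(f), assigning $P_1$ to $O$ and the one or two copies of $P_2$ to different $4$-cycles.
\end{proof}

It remains to assemble the induction.

\medskip\noindent\textbf{Theorem~\ref{main}.} \emph{Let $F$ be a directed $2$-factor with at most one cycle of odd length. Then $\op^*(F)$ has a solution if and only if $F\notin\{[4],[6]\}$.}

\begin{proof}
The factors $[4]$ and $[6]$ are not solvable, by Theorem~\ref{uniform}. For all other $F$, we use induction on the order $n$. By Theorems~\ref{small}(1) and~\ref{uniform}, we may assume that $n\ge18$ and that $F$ is not uniform.

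Suppose that $F$ has a cycle of length $t>n/2$. Let $F_1$ be the union of the other cycles, let $s<t$ be its order, and let $a\le1$ be its number of odd cycles. If $F_1$ is $[4]$ or $[6]$, then Theorem~\ref{two} applies. Otherwise $F_1$ is solvable by induction. If $a=0$, then $2\lfloor t/2\rfloor-s\ge t-1-s\ge a$. If $a=1$, then $t$ is even and $2\lfloor t/2\rfloor-s=t-s\ge a$. So $F$ is solvable by Theorem~\ref{KSext}.

If $F$ has no such cycle, then the induction hypothesis shows that $F$ is reduced, and the result follows from Lemma~\ref{even} or Lemma~\ref{odd}.
\end{proof}

The problem remains open in general for factors with two or more odd cycles. Corollary~\ref{smallgap} and Lemma~\ref{arrays} do apply to some such factors, but the first needs a split with a small gap and the second needs the larger part to be bipartite. A natural next step is to find an analogue of Lemma~\ref{arrays} in which $F_2$ contains odd cycles.

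\end{document}
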